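\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Existence of sliding kinks in exceptional discrete $\phi^4$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oxtoby, Pelinovsky and Barashenkov conjectured that a kink can travel without radiation at one special velocity in the Speight--Ward discretization of the $\phi^4$ theory, and at three special velocities in the discretization of Kevrekidis. Their evidence was formal and numerical. We prove that these kinks exist, and are monotonic, for every sufficiently small lattice spacing. First, for an arbitrary symmetric cubic discretization and velocities with a single resonance, we obtain the asymptotics of the exponentially small obstruction to sliding. It follows that a branch of exact kinks issues from each sign change of the Stokes constant. We then establish the four required sign changes, using a test that involves only finitely many rational numbers.
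\end{abstract}

\section{Introduction}

A solitary wave moving through a lattice usually resonates with linear waves and loses energy to them. A standard setting in which to ask whether this loss can be avoided is the $\phi^4$ equation $u_{tt}=u_{xx}+\frac12u(1-u^2)$ and its discretizations
\begin{equation}\label{lattice}
\ddot u_n=\frac{u_{n+1}-2u_n+u_{n-1}}{h^2}+\frac12u_n-Q(u_{n-1},u_n,u_{n+1}).
\end{equation}
Here $Q$ is a real homogeneous cubic polynomial, symmetric in $u_{n\pm1}$, with $Q(1,1,1)=\frac12$. A \emph{sliding kink} of velocity $c\in(0,1)$ is a solution
\[
u_n(t)=\phi(x),\qquad x=\frac{hn-ct}{\sqrt{1-c^2}},
\]
whose profile $\phi$ increases from $-1$ to $1$. In the continuum the profile is $\phi_0(x)=\tanh(x/2)$ for every $c$.

Some discretizations, called exceptional, have stationary kinks centred at any point between the sites (see the review \cite{DK18}). Among them are the Speight--Ward model \cite{SW94,S97},
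\begin{equation}\label{SW}
Q=\tfrac1{36}\left[(u_{n-1}+u_n)^3+(u_n+u_{n+1})^3+2u_n^3\right],
\end{equation}
and the model of Kevrekidis \cite{K03},
\begin{equation}\label{Kev}
Q=\tfrac18(u_{n-1}+u_{n+1})(u_{n-1}^2+u_{n+1}^2).
\end{equation}
Oxtoby, Pelinovsky and Barashenkov \cite{OPB06} argued by formal matched expansions that, as $h\to0$, the radiation from a moving kink is governed by a Stokes constant $K_1(c)$. Numerically, they found a zero of $K_1$ near $c=0.45$ for (\ref{SW}), and zeros near $0.37$, $0.63$ and $0.83$ for (\ref{Kev}). All of these lie in the range $c_1<c<1$ of a single resonance, where $c_1=\max_{y>\pi}|\sin y|/y\approx0.22$. They conjectured that sliding kinks exist along curves in the $(c,h)$-plane which start at these zeros.

Later work has approached the question from several sides. Iooss and Pelinovsky \cite{IP06} derived a normal form near $(c,h)=(1,0)$ and studied the persistence of kinks with oscillatory tails. Explicit moving kinks are known in lattices whose coefficients are fitted to a prescribed profile \cite{FZK99,DKKSH08}, and asymptotic and numerical evidence for sliding in other lattices is given in \cite{AMP14}. The closest rigorous results concern fourth-order ordinary differential equations. Tovbis and Pelinovsky \cite{TP06} showed that a simple zero of the Stokes constant produces a curve of solitons of a fifth-order KdV equation; for the zeros of that type of constant see \cite{BGLP26}. Baldom\'a, Guardia and Pelinovsky \cite{BGP24} obtained homoclinic orbits from the interference of two complex singularities. These results do not cover advance-delay equations. To our knowledge, no sliding kink has been proved to exist in (\ref{SW}) or (\ref{Kev}), and neither Stokes constant has been proved to have a zero.

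We supply both proofs. The first result holds for every $Q$.

\begin{theorem}\label{T1}
The function $K_1$ is real analytic. Suppose that it changes sign at $c_0\in(c_1,1)$. Then there are $h_0>0$ and a compact connected subset of $(c_1,1)\times[0,h_0]$ which reaches $h=h_0$, meets $h=0$ exactly at $(c_0,0)$, and has the following property. At each of its points with $h>0$, equation (\ref{lattice}) has an odd sliding kink with
\[
\phi'(x)>0,\qquad |\phi(x)-\tanh(x/2)|\le Ch^2e^{-3|x|/4}.
\]
\end{theorem}

The second result settles the existence conjecture for small $h$.

\begin{theorem}\label{T2}
For every sufficiently small $h>0$, the model (\ref{SW}) has a sliding kink with velocity in $(2/\sqrt{29},\,2/\pi)$, and the model (\ref{Kev}) has a sliding kink with velocity in each of the intervals
\[
\left(\sqrt{3/28},\ 3/\sqrt{59}\right),\qquad \left(3/\sqrt{59},\ 3/\sqrt{14}\right),\qquad \left(3/\sqrt{14},\ 2\sqrt2/\pi\right).
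\]
These kinks lie on connected branches which issue from zeros of $K_1$. The same conclusions hold for all $Q$ sufficiently close to (\ref{SW}) or (\ref{Kev}), respectively.
\end{theorem}

We follow the normalization of \cite{OPB06}. In their original form the two models contain an additional term $\vartheta(u_{n+1}-2u_n+u_{n-1})$, with $\vartheta=\frac1{12}$ and $\frac14$. Absorbing $\vartheta$ into $h^{-2}$ multiplies velocities by $1+O(h^2)$, so Theorem \ref{T2} applies to the original models too.

Section \ref{sec2} constructs the outer and inner solutions, matches them, and proves Theorem \ref{T1}. Section \ref{sec3} determines the sign of the Stokes constant at selected velocities and proves Theorem \ref{T2}. Section \ref{sec4} lists what remains open.

\section{Outer and inner solutions in the limit $h\to0$}\label{sec2}

Put $\lambda=(1-c^2)^{-1}$ and $\varepsilon=h\sqrt\lambda$. Write
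\[
Q=\tfrac12\sum_{\alpha\in\{-1,0,1\}^3}a_\alpha u_{n+\alpha_1}u_{n+\alpha_2}u_{n+\alpha_3},
\]
where $a_\alpha$ is invariant under permutations and under $\alpha\to-\alpha$, and $\sum a_\alpha=1$. The profile satisfies
\begin{equation}\label{profile}
\lambda\Delta_\varepsilon\phi-(\lambda-1)\phi''+\tfrac12\phi-B(\phi,\phi,\phi)=0,
\end{equation}
where
\[
\Delta_\varepsilon\phi=\frac{\phi(x+\varepsilon)-2\phi(x)+\phi(x-\varepsilon)}{\varepsilon^2},\qquad
B(f_1,f_2,f_3)=\tfrac12\sum_\alpha a_\alpha\prod_{j=1}^3f_j(x+\alpha_j\varepsilon).
\]
The relevant symbols are
\[
q(k_1,k_2,k_3)=\sum_\alpha a_\alpha\cos(\alpha_1k_1+\alpha_2k_2+\alpha_3k_3),\qquad
d(k)=\lambda\left(\frac{4\sin^2(k/2)}{k^2}-c^2\right).
\]
For $c>c_1$ the only real zeros of $d$ are two simple zeros $\pm k_*$, with $0<k_*<2\pi$. We set
\[
D=-\tfrac12k_*d'(k_*)=\lambda c\,\big(c-\cos(k_*/2)\big)>0 .
\]
We denote by $\A_k[f]$ the mean of $f(k\theta_1,k\theta_2,k\theta_3)$ over the triangle $\theta_j\ge0$, $\sum\theta_j=1$. Inside such a mean, $w_j$ stands for $w(k_j)$ with $k_j=k\theta_j$. Finally, $\jb t=1+|t|$.

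In this section $c$ ranges over a compact interval $I\subset(c_1,1)$, and all estimates are uniform in $c$. We work in Fourier space. The idea of reading off an exponentially small tail from a Volterra equation in the wavenumber comes from the formal analysis of Akylas and Yang \cite{AY95}. The removal of the resonance by a solvability condition is in the spirit of Beale \cite{B91} and of Amick and Toland \cite{AT92}.

\subsection{Outer solution}

Let $\phi=\phi_0+\eta$ with $\eta$ odd, and let $\psi=\phi_0-1$. Equation (\ref{profile}) becomes $\mathcal L\eta=F[\eta]$, where
\begin{align*}
\mathcal L\eta&=-\lambda\Delta_\varepsilon\eta+(\lambda-1)\eta''-\tfrac12\eta+3B(1,1,\eta),\\
F[\eta]&=F_0-3B(\psi,\psi,\eta)-3B(\psi,\eta,\eta)-B(\eta,\eta,\eta)-6B(1,\psi,\eta)-3B(1,\eta,\eta),\\
F_0&=\lambda(\Delta_\varepsilon\phi_0-\phi_0'')-B(\phi_0,\phi_0,\phi_0)+\tfrac12\phi_0^3 .
\end{align*}
We use the convention $f(x)=-i\int\hat f(\xi)e^{i\xi x}d\xi$, under which real odd functions have real odd transforms. For a function $f$ on the strip $\Omega=\{|\mathrm{Im}\,\xi|\le\frac34\}$ put $f^\sharp(t)=\sup_{|\tau|\le3/4}|f(t+i\tau)|$. Let $X$ be the space of odd functions which are continuous on $\Omega$, holomorphic inside and real on $\mathbb R$, with finite norm $\|f\|=\sup\jb t^2f^\sharp(t)$. By symmetry, it suffices to estimate them for $\mathrm{Im}\,\xi\ge0$.

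\paragraph{The nonlinearity.} On the line $\mathrm{Im}\,\xi=\frac38$ we have $\hat\psi=1/\sinh\pi\xi$. The transform of $-B(f_1,f_2,f_3)$ is
\begin{equation}\label{conv}
\frac12\iint_{\xi_1+\xi_2+\xi_3=\xi}q(\varepsilon\xi_1,\varepsilon\xi_2,\varepsilon\xi_3)\,\hat f_1(\xi_1)\hat f_2(\xi_2)\hat f_3(\xi_3)\,d\xi_1d\xi_2 ,
\end{equation}
and a constant argument gives a single convolution instead. For $0\le\mathrm{Im}\,\xi\le\frac34$ we put each $\hat\psi$ on the line $\mathrm{Im}\,\xi_j=\frac38$. One factor $\hat\eta$ carries the remaining imaginary part, and any others stay on the real axis. All these lines lie in $\Omega$. Hence
\begin{equation}\label{majorant}
(\hat F-\hat F_0)^\sharp\le C\,(H*\hat\eta^\sharp+H*H*\hat\eta^\sharp),\qquad H(t)=e^{-\pi|t|}+\hat\eta^\sharp(t).
\end{equation}

\paragraph{The forcing.} Uniformly in $\Omega$,
\begin{equation}\label{forcing}
\hat F_0(\xi)\sinh\pi\xi=\xi^2\big(\A_{\varepsilon\xi}[q]-d(\varepsilon\xi)\big)+O(\varepsilon^2\jb\xi^3).
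\end{equation}
Indeed, $F_0$ is $2\pi i$-periodic and decays like $e^{-|x|}$. A shift of the contour shows that the left side is half the sum of the residues of $F_0(i\pi+y)e^{-i\xi y}$ at $y=0,\pm\varepsilon$. The function $\phi_0(i\pi+y)$ equals $2/y$ plus a regular part. The linear terms of $F_0$ therefore give $\xi^2(1-d(\varepsilon\xi))$. The products of three singular parts give second divided differences of $e^{-i\xi y}$, and by the Hermite--Genocchi formula they contribute $\xi^2(\A_{\varepsilon\xi}[q]-1)$. The other terms are divided differences of order at most one, at real nodes, of $e^{-i\xi y}$ times regular functions. Their sum is even in $\varepsilon$, vanishes at $\varepsilon=0$, and has second $\varepsilon$-derivative $O(\jb\xi^3)$. This proves (\ref{forcing}). Using the maximum principle near $\xi=0$, we deduce that $\hat F_0^\sharp\le C\varepsilon^2\jb t^4e^{-\pi|t|}$.

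\paragraph{The resonance.} The symbol of $\mathcal L$ is
\[
L(\xi)=\xi^2d(\varepsilon\xi)-\tfrac12+\tfrac32q(\varepsilon\xi,0,0).
\]
Let $\xi\in\Omega$ and $k=\varepsilon\xi$. For small $k$ we have $L=(1+\xi^2)(1+O(k^2))$, and for all $k$ we have $\varepsilon^2L=k^2d(k)+O(\varepsilon^2)$. Thus, for small $\varepsilon$, the only zeros of $L$ in $\Omega$ are real simple zeros $\pm\xi_*$, with $\varepsilon\xi_*=k_*+O(\varepsilon^2)$, and
\begin{equation}\label{lower}
|L(\xi)|\ge C^{-1}\jb\xi^2\min(1,\varepsilon|\xi-\xi_*|),\qquad \mathrm{Re}\,\xi\ge0 .
\end{equation}
Define
\[
\Pi f=\frac{f-f(\xi_*)\chi}{L},\qquad
\chi(\xi)=\frac{e^{-(\xi-\xi_*)^2}-e^{-(\xi+\xi_*)^2}}{1-e^{-4\xi_*^2}},\qquad
G(t)=1+\frac1{\varepsilon\jb{|t|-\xi_*}} .
\]
By (\ref{lower}), and the maximum principle in the disc $|\xi-\xi_*|\le\frac12$,
\begin{equation}\label{division}
(\Pi f)^\sharp(t)\le\frac{CG(t)}{\jb t^2}\Big(f^\sharp(t)+e^{-(|t|-\xi_*)^2}\sup_{|s-\xi_*|\le1}f^\sharp(s)\Big).
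\end{equation}

\begin{lemma}\label{outer}
For small $\varepsilon$, the equation $\hat\eta=\Pi\hat F[\eta]$ has a unique solution in a fixed ball about $0$ in $X$. It is continuous in $(c,h)$ for $h>0$, and $\|\hat\eta\|+\|\hat F[\eta]\|\le C\varepsilon^2$.
\end{lemma}

\begin{proof}
By (\ref{conv}), $\hat F[\eta]$ is the sum of $\hat F_0$, a linear term $V_\varepsilon\hat\eta$, and quadratic and cubic terms, and these multilinear maps are uniformly bounded on $X$.

We have $\Pi\to(1+\xi^2)^{-1}$ in operator norm. The convergence is clear on bounded sets of $\xi$, and for $|t|\ge T$ both operators are $O(T^{-2}+\varepsilon)$ by (\ref{division}). Since $q(\varepsilon\,\cdot)\to1$ locally uniformly and $\hat\psi$ decays exponentially, it follows that $\Pi V_\varepsilon\to(1+\xi^2)^{-1}V_0$ in norm. Here $V_0$ represents multiplication by $\frac32\mathrm{sech}^2(x/2)$.

The limit operator is compact, because it improves both the decay and the width of the strip. A vector fixed by it is an odd decaying solution of $-\eta''+\eta=\frac32\mathrm{sech}^2(x/2)\eta$. All decaying solutions are multiples of the even function $\phi_0'$, so this vector is zero. Hence $1-\Pi V_\varepsilon$ has a uniformly bounded inverse, and the contraction principle applies.

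For fixed $\eta$, the function $\Pi\hat F[\eta]$ depends continuously on $(c,h)$ on bounded sets of $\xi$, and is $O(\xi^{-4})$ at infinity. It is therefore continuous as an element of $X$, and so is the fixed point.
\end{proof}

From now on $\eta$ is this solution, $F=F[\eta]$, and
\[
\mathcal S(c,h)=\hat F(\xi_*)\in\mathbb R .
\]
The function $\phi_0+\eta$ solves (\ref{profile}) if and only if $\mathcal S(c,h)=0$.

\subsection{Inner solution and the Stokes constant}

The inner problem is
\begin{equation}\label{inner}
d(k)w(k)=\A_k[q\,w_1w_2w_3],\qquad w(k)=1+O(k^2),\qquad 0\le k<k_* .
\end{equation}

\begin{lemma}\label{innerlemma}
Problem (\ref{inner}) has a unique continuous solution, which is analytic and even near $0$. The limit $\Theta(c)=\lim_{k\to k_*}d(k)w(k)$ exists and is analytic in $c$ and in the coefficients of $Q$.
\end{lemma}

\begin{proof}
Put $v=w-1$. Near $k=0$, the principal linear part of the fixed-point equation for $v$ is
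\[
v\mapsto3\A_k[v_1]=6\int_0^1(1-u)v(uk)\,du .
\]
This operator has norm $\frac12$ with respect to $\sup|v(k)|/|k|^2$. We thus obtain a contraction, both on a short interval and among even holomorphic functions on a small disc.

Suppose that $w$ is known on $[0,\ell]$, with $\ell<k_*$. If $k\le\min(2\ell,k_*)$, at most one $k_j$ exceeds $\ell$. On $[\ell,\min(2\ell,k_*)]$, equation (\ref{inner}) is then a linear Volterra equation for $dw$. Its kernel is $O((k-s)/d(s))$, which is bounded for $s\le k\le k_*$. Finitely many such steps give $dw$ as a continuous function on $[0,k_*]$.

In the variable $k/k_*$, all these iterations converge uniformly for nearby complex values of the parameters. This gives analyticity.
\end{proof}

The substitution $p=ik$, $V_0(p)=2\sqrt{1-c^2}\,w(k)$ identifies (\ref{inner}) with the equation for the Borel transform $V_0(p)$ in \cite{OPB06}. The Stokes constant is defined there by $V_0(p)\sim k_*^2K_1/(p^2+k_*^2)$ as $p\to ik_*$. Therefore
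\begin{equation}\label{K1}
K_1(c)=2\sqrt{1-c^2}\;\Theta(c)/D,
\end{equation}
and $K_1$ and $\Theta$ have the same sign.

\subsection{Matching}

\begin{lemma}\label{matching}
Uniformly for $c\in I$,
\[
\mathcal S(c,h)=2\xi_*^2e^{-\pi\xi_*}\big(\Theta(c)+o(1)\big)\qquad\text{as }h\to0 .
\]
\end{lemma}

\begin{proof}
Put $\varepsilon'=k_*/\xi_*=\varepsilon+O(\varepsilon^3)$, $v=w-1$ and $y=dv$. Then $y$ is continuous on $[0,k_*]$, $y=O(k^2)$ and $y(k_*)=\Theta$. Equation (\ref{inner}) reads
\begin{equation}\label{yeq}
y(k)=\A_k[q]-d(k)+\A_k[q\,(3v_1+3v_1v_2+v_1v_2v_3)].
\end{equation}
Let $R$ be large. Writing $\xi=t+i\tau$, define for $R\le t\le\xi_*$
\[
E(t)=(\varepsilon t)^{-3/2}\sup_{|\tau|\le3/4}\left|\frac{e^{\pi\xi}\hat F(\xi)}{2t^2}-y(\varepsilon't)\right| .
\]
We shall show that, for any $T\in[R,\xi_*]$,
\begin{equation}\label{boot}
E\le1\text{ on }[R,T]\quad\Longrightarrow\quad E\le CR^{-1/2}\text{ on }[R,T].
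\end{equation}
Constants $C$ are independent of $R$, $T$ and $\varepsilon$, and $\varepsilon$ is small depending on $R$. The function $E$ is continuous, and $E(R)\to0$ as $\varepsilon\to0$ by Lemma \ref{outer}. Thus (\ref{boot}) gives $E(\xi_*)\le CR^{-1/2}$, which proves the lemma because $R$ is arbitrary.

Let $\omega(t)=(\varepsilon\jb t)^{3/2}e^{-\pi|t|}$. The hypothesis of (\ref{boot}), together with Lemma \ref{outer} for $|t|\le R$, gives
\begin{equation}\label{hyp}
\hat F^\sharp(t)\le C\jb t^2\omega(t),\qquad|t|\le T .
\end{equation}
We also need bounds for $G_+=G\,1_{t\ge0}$. For $R\le t\le\xi_*$ and real $\sigma$,
\begin{equation}\label{GGG}
(G_+*G_+*G_+)(t+\sigma)\le Ct^2\jb\sigma^5,\qquad (G_++G_+*G_+)(t+\sigma)\le Ct^{3/2}\jb\sigma^5 .
\end{equation}
When $\sigma=0$, at most one argument in a convolution exceeds $\xi_*/2$, and $G\le C$ on $[0,\xi_*/2]$. The bounds then follow from $G(t)\le Ct$, $\int_0^tG\le Ct\log t$, and $(t-s)G(s)\le Ct$ for $0\le s\le t$. For general $\sigma$, rescale the arguments by $t/(t+\sigma)$ and use $G(s)\le G(s')\jb{s-s'}$.

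\emph{Step 1: frequencies above $T$.} Let $Z=T^2\omega(T)+\sup_{t\ge T}\hat F^\sharp(t)$. By (\ref{division}) and (\ref{hyp}), $\hat\eta^\sharp$ is a sum of two nonnegative functions
\[
H_{\rm lo}\le CG\omega\,1_{|t|\le T},\qquad
H_{\rm hi}\le CZG\jb t^{-2}\big(1_{|t|>T}+e^{-(|t|-\xi_*)^2}\big),
\]
and $\int H_{\rm hi}\le CZ(T^{-1}+\varepsilon|\log\varepsilon|)\le CZ/R$. Insert this sum into (\ref{majorant}). The terms containing $H_{\rm hi}$ are at most $CZ/R$, since the other factors are bounded in $L^1\cap L^\infty$.

In the remaining terms, multiply the factor with argument $t_j$ by $e^{\pi t_j}$. It is then at most $CG(t_j)$ for $t_j\ge0$ and at most $Ce^{-|t_j|}$ for $t_j<0$. At least one factor has the additional weight $(\varepsilon\jb{t_j})^{3/2}$. We integrate first over the positive arguments, using (\ref{GGG}), and then over the negative ones. For $t\ge T$ this bounds these terms by $CT^2\omega(T)\jb{t-T}^7e^{-\pi(t-T)}$. The forcing obeys the same bound.

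Hence $Z\le CT^2\omega(T)+CZ/R$, and so $Z\le CT^2\omega(T)$ for large $R$. It follows that
\begin{equation}\label{apriori}
\hat\eta^\sharp\le CG\omega\ \text{ on }[-T,T],\qquad
\int_{|t|>T}\hat\eta^\sharp\le\frac CRT^2\omega(T),\qquad|\hat F(\xi_*)|\le CT^2\omega(T).
\end{equation}

\emph{Step 2: an approximate inner equation.} Let $R\le t\le T$, $k=\varepsilon't$ and $g(\xi)=\frac12e^{\pi\xi}\hat\eta(\xi)$. In the integrals (\ref{conv}), with $t_j=\mathrm{Re}\,\xi_j$, the values of $\hat\eta$ at $|t_j|>T$ contribute at most $CT^2\omega(T)/R\le Ct^2\omega(t)/R$. Next,
\[
\tfrac12e^{\pi\xi_j}\hat\psi(\xi_j)=1_{t_j>0}+O(e^{-2\pi|t_j|}).
\]
Consider a term that contains this remainder, or $\hat\eta$ at a negative frequency, or a constant argument of $B$. After the weighting used in Step 1, at most two of its factors fail to be exponentially localized. The second bound in (\ref{GGG}) shows that the term is at most $Ct^{3/2}\omega(t)$.

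What is left is an integral over the triangle $t_j\ge0$, $\sum t_j=t$, of area $t^2/2$. On it, replacing $\varepsilon\xi_j$ by $\varepsilon't_j$ changes $q$ by $O(\varepsilon)$. Together with (\ref{forcing}), this gives
\begin{equation}\label{approx}
\frac{e^{\pi\xi}\hat F(\xi)}{2t^2}=\A_k[q]-d(k)+\A_k[q\,(3g_1+3g_1g_2+g_1g_2g_3)]+O(R^{-1/2}k^{3/2}).
\end{equation}
Here $g_j=g(k_j/\varepsilon'+i\tau_j)$, and the numbers $\tau_j\in[-\frac34,\frac34]$ depend on the term.

\emph{Step 3: comparison.} Let $\xi=s+i\tau$ with $0\le s\le T$. By (\ref{apriori}), both $|g(\xi)|$ and $|v(\varepsilon's)|$ are at most $C(\varepsilon s)^{3/2}/d(\varepsilon's)$ when $s\ge R$. When $s\le R$, both are at most $C_R\varepsilon^2$. If $R\le s\le(1-R^{-1})\xi_*$, then $L(\xi)=s^2d(\varepsilon's)(1+O(R^{-1}))$, and the term $\hat F(\xi_*)\chi$ in $\Pi\hat F$ is negligible by (\ref{apriori}). In that range, therefore,
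\[
|g(\xi)-v(\varepsilon's)|\le\frac{(\varepsilon s)^{3/2}}{d(\varepsilon's)}\Big(E(s)+\frac CR\Big).
\]
Subtract (\ref{yeq}) from (\ref{approx}), and replace the factors $g_j$ by $v_j$ one at a time. Let $ut$ be the argument of the factor being replaced. We obtain
\[
E(t)\le CR^{-1/2}+\int_{R/t}^1\mathcal K(t,u)E(ut)\,du ,
\]
with a kernel that satisfies the following bounds.

For $k\le k_*/2$, we have $q/d=1+O(k^2)$ and $g,v=O(k^{3/2})$, so $\mathcal K\le6(1-u)u^{3/2}(1+Ck)$. For $k\ge k_*/2$ the kernel is bounded. Indeed, if $uk\ge k_*/2$, the other two factors are bounded and $(1-u)/d(uk)\le C$. If $uk\le k_*/2$, the integral of the other two factors is at most $C(1+|\log u|)$, and it is multiplied by $u^{3/2}$. The same bounds show that the ranges $s\le R$ and $s\ge(1-R^{-1})\xi_*$ contribute $C_R\varepsilon^{1/2}$ and $C/R$. These have been included in the term $CR^{-1/2}$.

In all cases $\mathcal K\le6(1-u)u^{3/2}+C\varepsilon t$, and $\int_0^16(1-u)u^{3/2}du=\frac{24}{35}$. Hence $\bar E(t)=\max_{[R,t]}E$ satisfies
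\[
\bar E(t)\le CR^{-1/2}+\tfrac{24}{35}\bar E(t)+C\varepsilon\int_R^t\bar E(s)\,ds .
\]
Since $\varepsilon\xi_*$ is bounded, Gronwall's inequality gives (\ref{boot}).
\end{proof}

\subsection{Sliding kinks}

\begin{proof}[Proof of Theorem \ref{T1}]
Analyticity follows from Lemma \ref{innerlemma} and (\ref{K1}). Choose an interval $I$ around $c_0$ which contains no other zero of $\Theta$. By Lemmas \ref{outer} and \ref{matching}, the function $e^{\pi\xi_*}\mathcal S/(2\xi_*^2)$ extends continuously to $I\times[0,h_0]$, with value $\Theta$ at $h=0$. For small $h_0$ it has opposite signs on the two lateral sides of this rectangle. Its zero set separates these sides, and so contains a compact connected set joining the bottom to the top.

At each point of this set with $h>0$, the function $\phi=\phi_0+\eta$ solves (\ref{profile}). By (\ref{division}), $\hat\eta^\sharp\le C\varepsilon^2G\jb t^{-4}$. Thus $\phi$ is a classical solution, it is smooth by (\ref{profile}), and $|\eta|+|\eta'|\le C\varepsilon^2e^{-3|x|/4}$.

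It remains to prove monotonicity. Differentiating (\ref{profile}) gives $\mathcal L\phi'=\Phi$, where
\[
\Phi=3B(1,1,\phi')-3B(\phi,\phi,\phi')=O(e^{-3|x|/2}).
\]
So $\hat\Phi$ is holomorphic and uniformly bounded for $|\mathrm{Im}\,\xi|\le\frac54$, and converges to its continuum counterpart as $\varepsilon\to0$. By Rouch\'e's theorem and symmetry, the zeros of $L$ in this strip are $\pm\xi_*$ and two simple zeros $\pm i\varkappa$, where $\varkappa$ is real and tends to $1$. The bound (\ref{lower}) persists on the boundary of the strip.

The quotient $\hat\Phi/L$ is the transform of $\phi'$, so it has no poles at $\pm\xi_*$. Moving the contour to $\mathrm{Im}\,\xi=\frac54$ gives, uniformly,
\[
\phi'(x)=C_\varepsilon e^{-\varkappa x}+O(e^{-5x/4}),\qquad x\ge0 .
\]
Here $C_\varepsilon\to2$, the corresponding coefficient for $\phi_0'$. Hence $\phi'>0$ for $x\ge x_0$, with $x_0$ independent of $\varepsilon$. On $[0,x_0]$ positivity follows from the uniform convergence $\phi'\to\phi_0'$. Finally, $\phi'$ is even.
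\end{proof}

Conversely, if $\phi_0+\eta$ solves (\ref{profile}) and $\hat\eta$ lies in the ball of Lemma \ref{outer}, then $\hat\eta$ is the fixed point and $\mathcal S=0$. In $(c_1,1)$, the velocities of such kinks can therefore accumulate only at zeros of $K_1$ as $h\to0$.

\section{The sign of the Stokes constant}\label{sec3}

With $k=k_1+k_2+k_3$, the symbols of (\ref{SW}) and (\ref{Kev}) are, respectively,
\begin{equation}\label{symbols}
q=\frac19\Big(1+8\cos\frac k2\prod_j\cos\frac{k_j}2\Big),\qquad
q=\frac13\Big(\cos k+2\prod_j\cos k_j\Big).
\end{equation}
If $q>0$ whenever $k_j\ge0$ and $k<k_*$, then (\ref{inner}) shows that $w$ cannot have a first zero, and that $\Theta>0$. This applies with $k_*=\pi$ in the first model and $k_*=\pi/2$ in the second. Thus
\begin{equation}\label{positive}
\Theta(2/\pi)>0\ \text{ for (\ref{SW})},\qquad\Theta(2\sqrt2/\pi)>0\ \text{ for (\ref{Kev})}.
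\end{equation}
At lower velocities $q$ changes sign and there is strong cancellation. We control it by approximating $w$ with the characteristic function of a probability measure. This exploits the fact that $a_\alpha\ge0$ in both models.

\subsection{A sign test}

Let $\mu$ be a symmetric probability measure on $[1-A,A-1]$, with moments $m_n=\int x^{2n}d\mu$. Define
\[
\tilde w(k)=\int\cos kx\,d\mu(x),\qquad\rho(k)=\A_k[q\,\tilde w_1\tilde w_2\tilde w_3]-d(k)\tilde w(k).
\]
Take independent random variables $X_1,X_2,X_3$ with law $\mu$, a multi-index $\alpha$ with law $(a_\alpha)$, a point $\theta$ uniform on the triangle, and $Y$ with density $(1-|x|)_+$. Then
\[
\rho(k)=\mathbb E\cos\Big(k\sum_j\theta_j(X_j+\alpha_j)\Big)-\lambda\,\mathbb E\cos k(X_1+Y)+(\lambda-1)\,\mathbb E\cos kX_1 .
\]
So $\rho(k)=\int\cos kx\,d\sigma(x)$, where $\sigma$ is a signed measure on $[-A,A]$ of total mass zero and total variation at most $2\lambda$.

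The mean of $(\sum\theta_jx_j)^{2n}$ over $\theta$ is the complete symmetric polynomial of degree $2n$ in the $x_j$, divided by $\binom{2n+2}2$. Hence the moments $r_n=\int x^{2n}d\sigma$ are given by
\begin{equation}\label{rn}
\binom{2n+2}2(r_n+m_n)=\nu_n-\lambda\sum_{j=0}^{n-1}\binom{2n+2}{2j}m_j ,
\end{equation}
where $\nu_n$ is the coefficient of $\zeta^{-2n-3}$ in $2Q(f(\zeta-1),f(\zeta),f(\zeta+1))$, and $f(\zeta)=\sum m_j\zeta^{-2j-1}$. Let $*$ now denote convolution of sequences. For (\ref{SW}),
\begin{equation}\label{nuSW}
9\nu_n=(m*m*m)_n+8\sum_{j=0}^n\binom{2n+2}{2j+2}4^{j-n}(U*U*U)_j,\qquad U_n=\sum_{j=0}^n\binom{2n}{2j}4^{j-n}m_j ,
\end{equation}
and for (\ref{Kev}),
\begin{equation}\label{nuK}
\nu=U*W,\qquad U_n=\sum_{j=0}^n\binom{2n}{2j}m_j,\qquad W_n=\sum_{j=0}^n\binom{2n+1}{2j+1}(m*m)_j .
\end{equation}
For $n\ge1$, $\nu_n$ equals $3m_n$ plus a polynomial in the lower moments. The conditions $r_1=\dots=r_N=0$ therefore determine $m_1,\dots,m_N$. The Taylor coefficients of $w$ obey the same recurrence, so these conditions imply $w-\tilde w=O(k^{2N+2})$.

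Under the same conditions, the Jacobi--Anger expansion gives
\begin{equation}\label{neumann}
\rho(k)=2\sum_{n>N}\beta_nJ_{2n}(Ak),\qquad\beta_n=(-1)^n\int T_{2n}(x/A)\,d\sigma,\qquad|\beta_n|\le2\lambda .
\end{equation}
Here $J_m$ is the Bessel function and $T_m$ is the Chebyshev polynomial. Explicitly,
\begin{equation}\label{beta}
\beta_n=\sum_{j=0}^{n-N-1}(-1)^{n+j}\frac n{2n-j}\binom{2n-j}j\Big(\frac4{A^2}\Big)^{n-j}r_{n-j}.
\end{equation}

Choose an integer $M\ge N+2$ and a number $z$ with $Ak_*\le z\le2N+2$. Put
\begin{gather*}
P=\sqrt{(2N+3)^2-z^2}-\tfrac12,\qquad P'=\sqrt{(2N+5)^2-z^2}-\tfrac12,\qquad\kappa_m=\frac z{m+\sqrt{m^2-z^2}},\\
\Gamma=\frac1{1-\kappa_{2M+3}^2}\prod_{m=2N+5}^{2M+2}\kappa_m,\qquad\Lambda=\sum_{n=N+1}^M|\beta_n|\frac{(z/2)^{2n}}{(2n)!}.
\end{gather*}

\begin{lemma}\label{test}
Let $a_\alpha\ge0$ and $r_1=\dots=r_N=0$. Suppose that $\beta_{N+1},\dots,\beta_M$ are nonzero and have a common sign, and that for some $b>0$:
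\begin{itemize}
\item[(a)] $|q|\le b\,[1+P(1-t^2)/2]$ whenever $k_j\ge0$ and $\sum k_j=tk_*$, $0\le t\le1$;
\item[(b)] $3.1\,b/(DP)<\frac12$ and $3.1\,b/(DP')<\frac25$;
\item[(c)] $10\lambda\Gamma<|\beta_{N+2}|$;
\item[(d)] $400\Lambda\le2^{P-1/2}D$.
\end{itemize}
Then $\Theta(c)$ is nonzero and has that common sign.
\end{lemma}

\begin{proof}
\emph{The residual.} We use standard facts about Bessel functions \cite{W44}. For $0<y\le z\le m$, we have $0<J_m(y)\le(y/2)^m/m!$. Replacing each partial denominator in
\[
\frac{J_m(y)}{J_{m-1}(y)}=\frac{y}{2m-y^2/(2m+2-\cdots)}
\]
by $2m$ gives $J_m(y)/J_{m-1}(y)\le\kappa_m$. Consequently,
\begin{equation}\label{logder}
\frac{yJ_m'(y)}{J_m(y)}=m-\frac{yJ_{m+1}(y)}{J_m(y)}\ge\sqrt{(m+1)^2-z^2}-1 .
\end{equation}
Let $S_1$, $S_2$ and $S_3$ be the sums of $2|\beta_n|J_{2n}(Ak_*)$ over $n=N+1$, over $n\ge N+2$ and over $n>M$, respectively. By (\ref{neumann}) and (c),
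\[
S_3\le4\lambda\Gamma J_{2N+4}(Ak_*)<\tfrac15(S_2-S_3).
\]
Hence $S_2>6S_3$ and $S_1+S_2\le2.4\Lambda$. If $s=\pm1$ is the common sign, then (\ref{neumann}) and (\ref{logder}) give
\begin{equation}\label{rhobounds}
s\rho(k_*)\ge S_1+S_2-2S_3,\qquad|\rho(tk_*)|\le S_1t^{P-1/2}+S_2t^{P'-1/2}\quad(0\le t\le1).
\end{equation}

\emph{The error.} The difference $\delta=w-\tilde w$ satisfies
\[
d\,\delta=\rho+\mathcal E,\qquad\mathcal E(k)=\A_k[q\,(w_1w_2w_3-\tilde w_1\tilde w_2\tilde w_3)] .
\]
The function $4k^{-2}\sin^2(k/2)=\prod_{j\ge1}(1-k^2/4\pi^2j^2)^2$ is convex in $k^2$ for $k\le2\pi$, being a product of nonnegative, decreasing, convex factors. Its tangent at $k_*^2$ yields
\begin{equation}\label{dlower}
d(tk_*)\ge D(1-t^2).
\end{equation}
We claim that
\begin{equation}\label{claim}
|d\,\delta|(tk_*)\le2S_1t^{P-1/2}+\tfrac53S_2t^{P'-1/2},\qquad0\le t<1 .
\end{equation}
This holds for small $t$, since $\delta=O(t^{2N+2})$ and $P-\frac12<2N+2$.

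Suppose that it holds up to some $t$. By (\ref{dlower}) and (d), $|\delta(k)|\le0.016$ for $k\le\min(t,\frac12)k_*$. At most one $k_j$ exceeds $k_*/2$, and $|\tilde w|\le1$. Therefore
\[
|w_1w_2w_3-\tilde w_1\tilde w_2\tilde w_3|\le(1.016)^2\,(|\delta_1|+|\delta_2|+|\delta_3|).
\]
The mean of the last sum is $6\int_0^1(1-u)|\delta(utk_*)|\,du$. Moreover,
\[
\int_0^1\frac{(1-u)u^{P-1/2}}{1-t^2u^2}\,du\le\frac12\int_0^1\frac{(1-u^2)u^{P-1}}{1-t^2u^2}\,du\le\frac1{2P\,[1+P(1-t^2)/2]} .
\]
The first inequality uses $1+u\ge2\sqrt u$. The second is Jensen's inequality for the concave function $v/(1-t^2+t^2v)$ of $v=1-u^2$, whose mean under $Pu^{P-1}du$ is $2/(P+2)$. The same estimate holds with $P'$ in place of $P$. Since $3(1.016)^2<3.1$, conditions (a) and (b) now give
\begin{equation}\label{Ebound}
|\mathcal E(tk_*)|<S_1t^{P-1/2}+\tfrac23S_2t^{P'-1/2}.
\end{equation}
Adding (\ref{rhobounds}), we recover (\ref{claim}) with strict inequality. By continuity, (\ref{claim}) and (\ref{Ebound}) hold for all $0<t<1$.

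Finally, $d(k_*)\tilde w(k_*)=0$, so $\Theta=\rho(k_*)+\lim_{k\to k_*}\mathcal E(k)$. By (\ref{rhobounds}) and (\ref{Ebound}), $s\Theta\ge\frac13S_2-2S_3>0$.
\end{proof}

\subsection{Application to the two models}

We apply Lemma \ref{test} once to (\ref{SW}), as case SW, and three times to (\ref{Kev}), as cases Ka, Kb and Kc. Table \ref{params} lists the parameters.

\begin{table}[ht]
\centering
\begin{tabular}{|l|cccc|}
\hline
 & SW & Ka & Kb & Kc\\
\hline
$\lambda$ & 1.16 & 2.8 & 1.18 & 1.12\\
$c$ & $2/\sqrt{29}$ & $3/\sqrt{14}$ & $3/\sqrt{59}$ & $\sqrt{3/28}$\\
$k_*$ (rounded) & 4.382 & 2.251 & 4.294 & 4.586\\
$N,\ M$ & 5, 9 & 2, 5 & 7, 11 & 7, 12\\
$A^2$ & 28/5 & 3 & 9 & 28/3\\
$z$ & 10.38 & 3.91 & 12.89 & 14.02\\
$b$ & 0.42 & 0.63 & 0.67 & 0.51\\
\hline
$D\ge$ & 0.41 & 0.83 & 0.43 & 0.36\\
$P\ge$ & 7.32 & 5.30 & 10.5 & 9.11\\
$P'\ge$ & 10.3 & 7.6 & 13.4 & 12.3\\
$10\lambda\Gamma\le$ & 0.017 & 0.042 & 0.019 & 0.003\\
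$\Lambda\le$ & 0.01 & 0.057 & 0.01 & 0.01\\
\hline
\end{tabular}
\caption{\label{params}Parameters of the sign test, and bounds for the quantities in Lemma \ref{test}.}
\end{table}

The measure $\mu$ is a Gauss quadrature rule. We find $m_1,\dots,m_N$ from (\ref{rn}) with $r_n=0$, and choose $\gamma_1,\dots,\gamma_N$ so that the terminating continued fraction
\[
f(\zeta)=1\big/\big(\zeta-\gamma_1/(\zeta-\gamma_2/(\zeta-\cdots-\gamma_N/\zeta))\big)=\sum_{n\ge0}m_n\zeta^{-2n-1}
\]
has these first moments. Rounded to six decimals, the $\gamma_j$ are
\[
\begin{array}{ll}
\text{SW:}&0.28,\ 0.363810,\ 0.384826,\ 0.275276,\ 1.461395;\\
\text{Ka:}&0.4,\ 0.075;\\
\text{Kb:}&0.94,\ 1.096596,\ 1.101920,\ 1.189416,\ 1.103599,\ 1.187026,\ 0.526798;\\
\text{Kc:}&0.96,\ 1.147361,\ 1.166329,\ 1.204637,\ 1.192140,\ 1.098262,\ 1.427503.
\end{array}
\]
They are all positive. Hence $f(\zeta)=\int(\zeta-x)^{-1}d\mu(x)$, where the symmetric probability measure $\mu$ is the spectral measure of the Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt{\gamma_j}$. In each case the pivots $x_0=A-1$, $x_j=A-1-\gamma_j/x_{j-1}$ are positive, so $\mu$ is supported in $[1-A,A-1]$.

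The denominator of $f$ gives a linear recurrence for the moments with $n>N$. With rounded coefficients, it reads
\[
\begin{array}{ll}
\text{SW:}&m_n=2.76530666\,m_{n-1}-1.78821930\,m_{n-2}+0.15746710\,m_{n-3};\\
\text{Ka:}&m_n=0.475\,m_{n-1};\\
\text{Kb:}&m_n=7.14535511\,m_{n-1}-14.9205155\,m_{n-2}+8.89444913\,m_{n-3}-0.60218974\,m_{n-4};\\
\text{Kc:}&m_n=8.19623227\,m_{n-1}-20.5739644\,m_{n-2}+16.1458819\,m_{n-3}-1.90544621\,m_{n-4}.
\end{array}
\]
Formulas (\ref{rn})--(\ref{nuK}) and (\ref{beta}) then give Table \ref{moments}. Each entry is a rational number defined by these finite formulas. The entries were evaluated by hand, with more digits than are shown, and then rounded. The proof uses only the signs of the $\beta_n$ and their leading digits.

\begin{table}[p]
\centering\small
\begin{tabular}{|c|r|l|l|r|r|}
\hline
Case & $n$ & $m_n$ & $\nu_n$ & $r_n$ & $\beta_n$\\
\hline
SW & 1 & 0.28 & 2.84 & 0 & 0\\
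 & 2 & 0.180266667 & 8.736 & 0 & 0\\
 & 3 & 0.155258311 & 29.2392860 & 0 & 0\\
 & 4 & 0.151071298 & 104.308093 & 0 & 0\\
 & 5 & 0.168508629 & 390.384697 & 0 & 0\\
 & 6 & 0.220277501 & 1515.39077 & $-0.081849$ & $-0.0054$\\
 & 7 & 0.331593218 & 6060.84935 & $-1.063684$ & $-0.0256$\\
 & 8 & 0.549587022 & 24920.0290 & $-8.76036$ & $-0.0548$\\
 & 9 & 0.961501723 & 105431.395 & $-58.8599$ & $-0.0745$\\
\hline
Ka & 1 & 0.4 & 5.2 & 0 & 0\\
 & 2 & 0.19 & 22.45 & 0 & 0\\
 & 3 & 0.09025 & 89.21075 & 0.545848 & $-0.647$\\
 & 4 & 0.04286875 & 336.196956 & 2.584019 & $-1.092$\\
 & 5 & 0.020362656 & 1220.56475 & 8.882575 & $-0.524$\\
\hline
Kb & 1 & 0.94 & 6.82 & 0 & 0\\
 & 2 & 1.9144 & 46.534 & 0 & 0\\
 & 3 & 5.0347184 & 331.339155 & 0 & 0\\
 & 4 & 15.1696084 & 2455.71792 & 0 & 0\\
 & 5 & 49.7331202 & 18824.9966 & 0 & 0\\
 & 6 & 172.650642 & 148413.184 & 0 & 0\\
 & 7 & 623.499811 & 1197750.33 & 0 & 0\\
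 & 8 & 2312.30470 & 9857458.39 & 11.45743 & 0.0087\\
 & 9 & 8724.98323 & 82469215.3 & 382.0501 & 0.0277\\
 & 10 & 33284.0443 & 699467028 & 7564.680 & 0.0350\\
 & 11 & 127836.280 & $6.00014597\times10^9$ & 116290.6 & 0.0239\\
\hline
Kc & 1 & 0.96 & 6.88 & 0 & 0\\
 & 2 & 2.02306667 & 47.594 & 0 & 0\\
 & 3 & 5.54800427 & 345.178146 & 0 & 0\\
 & 4 & 17.4448304 & 2615.23725 & 0 & 0\\
 & 5 & 59.6724067 & 20544.9828 & 0 & 0\\
 & 6 & 215.902162 & 166247.270 & 0 & 0\\
 & 7 & 812.977046 & 1378322.20 & 0 & 0\\
 & 8 & 3151.60873 & 11659105.9 & $-1.181789$ & $-0.00067$\\
 & 9 & 12477.3847 & 100286609 & $-1.18296$ & $-0.0118$\\
 & 10 & 50141.2982 & 874806456 & 680.380 & $-0.0374$\\
 & 11 & 203596.877 & $7.72162281\times10^9$ & 20650.61 & $-0.0548$\\
 & 12 & 832575.164 & $6.88369328\times10^{10}$ & 401127.2 & $-0.0509$\\
\hline
\end{tabular}
\caption{\label{moments}Moments of the approximating measures and coefficients of their residuals. In every case $m_0=\nu_0=1$.}
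\end{table}

Conditions (b)--(d) can be read off from the two tables. To verify (a), let $k=tk_*$ and recall that $|q|\le1$.

\emph{Case SW.} If $k\le\pi$, then $t<0.72$ and the right side of (a) exceeds $1$. If $\pi\le k\le k_*$, then $-0.582\le\cos(k/2)\le0$. At most one $k_j$ exceeds $\pi$, so $\cos(k/2)\le\prod\cos(k_j/2)\le1$. By (\ref{symbols}), $|q|\le0.42$.

In the other three cases the right side of (a) exceeds $1$ for $t\le0.8$, so we may assume that $t\ge0.8$.

\emph{Case Ka.} Here $1.8\le k\le k_*<\pi$ and $\cos k\le\prod\cos k_j\le1$. Hence
\[
-0.63\le\cos k\le q\le(2+\cos k)/3\le0.6 .
\]

\emph{Cases Kb and Kc.} Here $\pi<k<3\pi/2$, so the distances from the $k_j$ to $\pi\mathbb Z$ add up to at least $k-\pi$. Since $\log\cos$ is concave and decreasing on $[0,\pi/2)$,
\[
|q|\le\bar q(k)=\frac13\Big(|\cos k|+2\cos^3\frac{k-\pi}3\Big).
\]
We have $\bar q(k_*)<0.667$ in case Kb and $\bar q(k_*)<0.507$ in case Kc. Also $|\bar q'|\le0.6$, and $0.6k_*\le0.9bP$ in both cases. Thus
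\[
|q|\le b+0.9bP(1-t)\le b\,[1+P(1-t^2)/2].
\]

\begin{proof}[Proof of Theorem \ref{T2}]
For (\ref{SW}), Lemma \ref{test} and (\ref{positive}) give $\Theta(2/\sqrt{29})<0<\Theta(2/\pi)$. For (\ref{Kev}) they give
\[
\Theta\big(\sqrt{3/28}\big)<0,\qquad\Theta\big(3/\sqrt{59}\big)>0,\qquad\Theta\big(3/\sqrt{14}\big)<0,\qquad\Theta\big(2\sqrt2/\pi\big)>0 .
\]
All six velocities exceed $c_1$. By Lemma \ref{innerlemma}, these strict inequalities persist for nearby $Q$. Being analytic, $\Theta$ has a zero at which it changes sign in each of the stated intervals. Theorem \ref{T1} applies at each of these zeros.
\end{proof}

\section{Concluding remarks}\label{sec4}

For all small lattice spacings, the Speight--Ward model has at least one sliding velocity and the Kevrekidis model has at least three. The intervals in Theorem \ref{T2} are approximately $(0.371,0.637)$ for the first model, and $(0.327,0.391)$, $(0.391,0.802)$ and $(0.802,0.900)$ for the second. Each contains exactly one of the values reported for that model in \cite{OPB06}. Those numerical values guided the choice of test velocities but play no part in the proofs.

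The argument never uses the continuous families of stationary kinks. Sliding occurs on a nonempty open set in the five-dimensional space of symmetric cubic discretizations, so it does not require the coefficients to be tuned.

Several questions remain open. The threshold for $h$ is not explicit, and we do not continue the branches to large $h$. We have not proved that the zeros of $K_1$ are simple or that there are no others, and the branches are obtained as connected sets rather than as smooth curves. The range $c\le c_1$, where several resonances must be cancelled at once, is not covered. Nor do we address the stability of the sliding kinks.

\end{document}
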